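\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\alp}{{\rm alph}}
\newcommand{\frag}{{\rm Frag}}
\newcommand{\Perm}{{\rm Perm}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\SR}{S_{\textrm{R-bLSP}}}
\newcommand{\AR}{{\cal A}_{\textrm{R-bLSP}}}
\newcommand{\PL}{{\cal P}_{\rm LSP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of the characterization of infinite LSP words\\
and of the endomorphisms that preserve them}
\author{Claude}
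\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite word is LSP when each of its left special factors is a prefix.
G.~Richomme proved that these are exactly the $S$-adic words, for an explicit
finite set $S$, whose directive word labels an infinite path in a certain finite
automaton. We derive this theorem, with the same morphisms and the same
automaton, from a single identity between sets of triples of letters.
We also give short proofs of his two companion theorems: the description of the
endomorphisms preserving the LSP property, and the impossibility of dispensing
with the automaton over three or more letters.
\end{abstract}

\section{Introduction}

Many families of infinite words are best understood through desubstitution. One
writes a word of the family as the image of another word by a morphism taken from
a fixed set $S$, and then starts again. Words for which this never stops are
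called $S$-adic (see \cite{BD} for a survey). In the most favourable situation,
that of standard episturmian words \cite{JP}, the family consists of all $S$-adic
words. More often the successive morphisms have to follow a path in a graph, as
for shifts of low complexity \cite{Leroy} or dendric shifts \cite{GL}.

LSP words, whose left special factors are all prefixes, come from the work of
M.~Sciortino and L.Q.~Zamboni \cite{SZ} and of G.~Fici \cite{Fici} on suffix
automata. Fici raised the problem of characterizing them. G.~Richomme solved it in
\cite{R17}, and with a smaller automaton in \cite[Theorem~7.1]{R19} (we follow
the numbering of the arXiv version). In the second paper he also determined the
endomorphisms preserving the LSP property \cite[Theorem~8.10]{R19}, and showed
that over at least three letters the LSP words are never the set of all $S$-adic
words \cite[Theorem~8.1]{R19}. These results are discussed again in \cite{R21}.
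We know of no proofs other than those of \cite{R17,R19}.

Our main purpose is a shorter proof of the characterization. Richomme attaches to
a word some triples $(a,b,c)$ of distinct letters, which record its
\emph{fragilities}. He then analyses factors of a morphic image four times: to
show that desubstitution keeps the LSP property, to decide when a morphism
destroys it, to see where fragilities come from, and to open a four-step study of
a minimal counterexample. We allow $b=c$. A failure of the LSP property is then
just one more triple, which is transported by the same rule as the others. The
first three analyses merge into one identity, valid for all infinite words
(Proposition~\ref{P:transfer}). The fourth is replaced by a one-line induction.

The two companion theorems are shortened by other means. The seven-step proof of
\cite[Proposition~8.9]{R19} gives way to a test on the periodic words
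$(ab)^\omega$, $(bba)^\omega$ and $(abc)^\omega$. The long case analysis of
\cite[Lemma~8.11]{R19} is not needed at all.

The three theorems, the morphisms and the automaton are Richomme's. So are
Lemma~\ref{L:desub}, the distinction between new and propagated fragilities, and
the remark that propagation makes a fragility longer. Following special factors
through a morphism by means of longest common prefixes is a classical technique,
see \cite{Cassaigne,Klouda}. Further credits are given along the way. No result
from the literature is used without proof.

Sections~\ref{sec:morphisms} and~\ref{sec:desub} present the morphisms and the
desubstitution. The identity is established in Section~\ref{sec:triples}. We
recall the automaton in Section~\ref{sec:automaton} and prove the
characterization in Section~\ref{sec:carac}. The companion theorems occupy
Section~\ref{sec:preservation}.

\section{\label{sec:morphisms}The basic morphisms}

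Our terminology is that of \cite{Lothaire}. A finite alphabet $A$ is fixed. We
write $\alp(\cdot)$ for the set of letters occurring in a word or in a set of
words. A word $u$ is \emph{left special} in an infinite word $\bw$ if $\beta u$
and $\gamma u$ are factors of $\bw$ for two distinct letters $\beta,\gamma$. The
word $\bw$ is \emph{LSP} if every such $u$ is a prefix of $\bw$. All LSP words
below are infinite and, as in \cite{R19}, all morphisms are nonerasing. The
\emph{domain} of a morphism is the alphabet on which it is defined.

A rooted tree with vertex set $A$ defines an endomorphism of $A^*$, which maps a
letter $d$ to the word read along the path from the root to $d$, both ends
included. These are the \emph{bLSP morphisms}. Their restrictions to non-empty
subalphabets of $A$ form the finite set $\SR$.

\begin{property}\label{prop:basic}
Let $f\in\SR$ come from a tree with root $\alpha$.
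\begin{enumerate}
\item The image of a letter $d$ begins with $\alpha$, contains no other
$\alpha$, and ends with $d$.
\item In the images of letters, a letter $b\neq\alpha$ is always preceded by its
parent.
\item Cutting an infinite word $f(\bw)$ before each $\alpha$ gives the images of
the successive letters of $\bw$, and the last letters of these pieces spell
$\bw$.
\end{enumerate}
\end{property}

The first two items restate the definition, and the third follows from the first.
We call $\alpha$ the \emph{root} of $f$.

\section{\label{sec:desub}Desubstitution of infinite LSP words}

Let $S$ be a set of morphisms. As in \cite{R19}, an infinite word $\bw$ is
\emph{$S$-adic}, with \emph{directive word} $(f_n)_{n\geq1}\in S^\omega$, if
there are infinite words $\bw_1=\bw,\bw_2,\ldots$ with $\bw_n=f_n(\bw_{n+1})$ for
every $n$. The directive word is \emph{fitted} if each $f_n$ has domain exactly
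$\alp(\bw_{n+1})$. An $\SR$-adic word has exactly one fitted directive word. It
exists because $\SR$ is closed under restriction, and it is unique because, by
Property~\ref{prop:basic}(3), $\bw_n$ determines $\bw_{n+1}$ and the images of its
letters.

The next lemma is the factorization into return words \cite{Durand} to the first
letter. The argument is that of \cite[Lemma~3.2]{R19}.

\begin{lemma}\label{L:desub}
Every LSP word $\bw$ over $A$ can be written $f(\bw')$, where $f\in\SR$ has
domain $\alp(\bw')$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the first letter of $\bw$. Any other letter $b$ of $\bw$ is not
left special, so it is always preceded by the same letter, which we take as its
parent. The first occurrence of the parent comes before that of $b$, so we obtain
a tree rooted at $\alpha$. Add the remaining letters of $A$ as children of
$\alpha$, and let $g$ be the resulting bLSP morphism. Reading backwards from any
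occurrence of a letter $d$ in $\bw$, we see that $g(d)$ ends there. Hence
$\alpha$ occurs infinitely often, and cutting $\bw$ before each $\alpha$ gives
pieces of the form $g(d)$. Thus $\bw=g(\bw')$ for some $\bw'$, and we restrict $g$
to $\alp(\bw')$.
\end{proof}

\section{\label{sec:triples}Fragilities and bad triples}

\begin{definition}
A triple of letters $(a,b,c)$ is \emph{admissible} if $a\notin\{b,c\}$. It is
\emph{bad} if it is admissible and $b=c$. A word $u$ is a \emph{witness} of
$(a,b,c)$ in an infinite word $\bw$ if $ua$ is a prefix of $\bw$ and $\beta ub$,
$\gamma uc$ are factors of $\bw$ for some letters $\beta\neq\gamma$. Let $T(\bw)$
be the set of admissible triples having a witness in $\bw$, and let $T_k(\bw)$ be
the set of those having a witness of length less than $k$.
\end{definition}

The triples of $T(\bw)$ that are not bad form the set $\frag(\bw)$ of \cite{R19},
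and $\bw$ is called \emph{$t$-fragile} when $t\in\frag(\bw)$.

\begin{lemma}\label{L:bad}
An infinite word $\bw$ is LSP if and only if $T(\bw)$ contains no bad triple,
that is, if and only if $T(\bw)=\frag(\bw)$.
\end{lemma}

\begin{proof}
If $u$ is a witness of a bad triple $(a,b,b)$, then $ub$ is left special and is
not a prefix. Conversely, let $ub$, with $b$ a letter, be a shortest left special
factor that is not a prefix. Then $u$ is left special, so $ua$ is a prefix for
some letter $a\neq b$, and $u$ is a witness of $(a,b,b)$.
\end{proof}

Say that three words \emph{split as $(a,b,c)$ after $u$} if they begin with $ua$,
$ub$, $uc$ respectively and the letters $a,b,c$ are not all equal. The three
words then determine $u$ and $(a,b,c)$. Three infinite words split unless they
are all equal.

Let $f\in\SR$ have root $\alpha$. By Property~\ref{prop:basic}(1), $f(d)\alpha$ is
not a prefix of $f(e)\alpha$ when $d$ and $e$ are distinct letters. So if $a,b,c$
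are letters of the domain, not all equal, the words $f(a)\alpha$, $f(b)\alpha$,
$f(c)\alpha$ split after a non-empty word. Let $f_*(a,b,c)$ be the triple as
which they split. In the image of an infinite word each $f(d)$ is followed by
$\alpha$. Therefore, for infinite words $\bx,\by,\bz$,
\begin{equation}\label{E:split}
\begin{array}{c}
\text{if $\bx,\by,\bz$ split as $t$ after $u$,}\\
\text{then $f(\bx),f(\by),f(\bz)$ split as $f_*(t)$ after a word longer than $u$.}
\end{array}
\end{equation}
Two coordinates that are equal in $t$ are also equal in $f_*(t)$, and $f_*(t)$ is
never constant. Hence
\begin{equation}\label{E:equal}
\text{if $f_*(t)$ is admissible, so is $t$;\qquad if $t$ is bad, so is $f_*(t)$.}
\end{equation}

Let $N(f)$ be the set of admissible triples $(\alpha,b,c)$ such that $\beta b$ and
$\gamma c$ are factors of images of letters by $f$, for some letters
$\beta\neq\gamma$. None of them is bad, by Property~\ref{prop:basic}(2). For a set
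$F$ of admissible triples over the domain of $f$, put
\[
\Phi_f(F)=N(f)\cup\{f_*(t)\mid t\in F,\ f_*(t)\text{ is admissible}\}.
\]
The map $\Phi_f$ preserves inclusions.

\begin{proposition}\label{P:transfer}
Let $\bw$ be any infinite word and let $f\in\SR$ have domain $\alp(\bw)$. Then
\[
T(f(\bw))=\Phi_f(T(\bw)),\qquad\text{and}\qquad
T_{k+1}(f(\bw))\subseteq\Phi_f(T_k(\bw))\quad\text{for all }k\geq0 .
\]
\end{proposition}

\begin{proof}
The word $f(\bw)$ begins with the root $\alpha$, and its factors $\beta b$ of
length two with $b\neq\alpha$ are those found inside images of letters. So the
admissible triples with an empty witness in $f(\bw)$ are those of $N(f)$.

Call a pair $(\by,\bz)$ a \emph{fork} of an infinite word if $\beta\by$ and
$\gamma\bz$ are suffixes of that word for some letters $\beta\neq\gamma$. Thus $u$
is a witness in $\bw$ of an admissible triple $t$ exactly when $\bw,\by,\bz$ split
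as $t$ after $u$ for some fork $(\by,\bz)$ of $\bw$. The non-empty witnesses in
$f(\bw)$ come from the forks of $f(\bw)$ whose two words begin with $\alpha$. By
Property~\ref{prop:basic}(3), these are exactly the pairs $(f(\by),f(\bz))$ with
$(\by,\bz)$ a fork of $\bw$.

For such a fork, either $\bw=\by=\bz$ and the images do not split, or
\eqref{E:split} applies. In view of \eqref{E:equal}, the admissible triples with
a non-empty witness in $f(\bw)$ are therefore the admissible triples $f_*(t)$
with $t\in T(\bw)$. Moreover, by \eqref{E:split}, each non-empty witness in
$f(\bw)$ comes from a shorter witness in $\bw$, which gives the inclusion.
\end{proof}

\begin{corollary}\label{C:back}
Let $f\in\SR$ and let $\bw$ be an infinite word over its domain. If $f_*(t)$ is
bad for some $t\in T(\bw)$, then $f(\bw)$ is not LSP. In particular, if $f(\bw)$
is LSP, then so is $\bw$.
\end{corollary}

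\begin{proof}
Restrict $f$ to $\alp(\bw)$, which does not change $f_*(t)$, and apply
Proposition~\ref{P:transfer} and Lemma~\ref{L:bad}. For the last assertion,
recall from \eqref{E:equal} that $f_*$ maps bad triples to bad triples.
\end{proof}

The following examples are needed only in Section~\ref{sec:preservation}.

\begin{example}\label{Ex:L}
Let $L_\alpha$ be the bLSP morphism with $L_\alpha(\alpha)=\alpha$ and
$L_\alpha(d)=\alpha d$ for $d\neq\alpha$, and let $f$ be any restriction of it.
Then $N(f)=\emptyset$. The second letter of $f(d)\alpha$ is always $d$, so $f_*$
is the identity. Hence $T(L_\alpha(\bw))=T(\bw)$ for every infinite word $\bw$
over $A$.
\end{example}

\begin{example}\label{Ex:lambda}
For distinct letters $a,b,c$, let $\lambda\in\SR$ be the morphism $a\mapsto a$,
$b\mapsto ab$, $c\mapsto abc$. Then $N(\lambda)=\{(a,b,c),(a,c,b)\}$. The second
letters of $aa$, $aba$, $abca$ are $a,b,b$. So for a triple $t$ of distinct
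letters, $\lambda_*(t)$ is obtained by replacing $c$ with $b$. In particular
$\lambda_*(a,b,c)$ is bad, while $\lambda_*(c,a,b)$ and $\lambda_*(c,b,a)$ are not
admissible.
\end{example}

\section{\label{sec:automaton}The automaton}

We recall the automaton $\AR$ of \cite[Sections~6 and~7]{R19}. Given a triple $t$
of distinct letters, a morphism is \emph{$t$-breaking} if it maps every
$t$-fragile LSP word over its domain to a word that is not LSP. The states of
$\AR$ are the pairs $(\alp(\bx),\frag(\bx))$ with $\bx$ an LSP word over $A$, and
they are all initial. There is a transition labeled by $f\in\SR$ from $(B',F')$ to
$(B,F)$ when:
\begin{enumerate}
\item $f$ has domain $B$, and $B'=\alp(f(B))$;
\item there is no $t\in F$ such that $f$ is $t$-breaking;
\item $F'$ consists of the triples \emph{associated with} $f$, which are those of
$N(f)$, and of the triples \emph{propagated} from $F$, which are the triples of
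distinct letters of the form $f_*(t)$ with $t\in F$.
\end{enumerate}

\begin{lemma}\label{L:transition}
For two states and a morphism satisfying Condition~1, Conditions~2 and~3 together
are equivalent to $F'=\Phi_f(F)$.
\end{lemma}

\begin{proof}
The set $F'$ has no bad triple, and Condition~3 says that it is $\Phi_f(F)$ with
the bad triples removed. So it suffices to check that Condition~2 fails exactly
when $\Phi_f(F)$ contains a bad triple. Such a triple is not in $N(f)$, so it is
$f_*(t)$ for some $t\in F$, and $f$ is $t$-breaking by Corollary~\ref{C:back}.
Conversely, let $f$ be $t$-breaking with $t\in F$, and let $\bx$ be an LSP word
defining the state $(B,F)$. Then $f(\bx)$ is not LSP, so
$T(f(\bx))=\Phi_f(F)$ contains a bad triple.
\end{proof}

\section{\label{sec:carac}The characterization of LSP words}

\begin{theorem}[Richomme]\label{T:main}
An infinite word $\bw$ over $A$ is LSP if and only if it is $\SR$-adic and its
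fitted directive word labels an infinite path of $\AR$.
\end{theorem}

\begin{proof}
Let $\bw$ be LSP. Repeated use of Lemma~\ref{L:desub} and Corollary~\ref{C:back}
gives LSP words $\bw_1=\bw,\bw_2,\ldots$ and a fitted directive word
$(f_n)_{n\geq1}$ with $\bw_n=f_n(\bw_{n+1})$. The pairs $(\alp(\bw_n),T(\bw_n))$
are states by Lemma~\ref{L:bad}. By Proposition~\ref{P:transfer} and
Lemma~\ref{L:transition}, they form a path labeled by $(f_n)_{n\geq1}$.

Conversely, let $\bw_1=\bw$ and $\bw_n=f_n(\bw_{n+1})$, where $(f_n)_{n\geq1}$ is
fitted and labels a path through states $(B_n,F_n)$, $n\geq1$. We show by
induction on $k$ that $T_k(\bw_n)\subseteq F_n$ for all $n$. The sets $T_0(\bw_n)$
are empty, and the induction step is
\[
T_{k+1}(\bw_n)\subseteq\Phi_{f_n}(T_k(\bw_{n+1}))\subseteq\Phi_{f_n}(F_{n+1})=F_n ,
\]
again by Proposition~\ref{P:transfer} and Lemma~\ref{L:transition}. Hence
$T(\bw)\subseteq F_1$. As $F_1$ contains no bad triple, $\bw$ is LSP.
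\end{proof}

\section{\label{sec:preservation}Morphisms that preserve the LSP property}

A morphism \emph{preserves the LSP property} if it maps every LSP word over its
domain to an LSP word. In this section we describe the endomorphisms of this
kind, and we prove that the automaton cannot be removed by changing the set of
morphisms.

\begin{theorem}[Richomme]\label{T:noS}
If $A$ has at least three letters, then for every set $S$ of morphisms, the set of
$S$-adic words differs from the set of LSP words over $A$.
\end{theorem}

The morphisms of $S$ need not be endomorphisms. Two ideas are kept from
\cite{R19}: the elements of a hypothetical $S$ would preserve the LSP property,
and such a morphism $f$ can be studied by removing an element of $\SR$ on its
left, by induction on the total length $\|f\|$ of the images of letters.

\subsection{A test on periodic words}

Recognizing a class of morphisms from a few test words is a familiar idea in the
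Sturmian setting \cite{BS}. We use the word $(bba)^\omega$, whose only non-empty
left special factor is $b$, and the words $v^\omega$ where $v$ has no repeated
letter, which have no non-empty left special factor. All of them are LSP.

\begin{lemma}\label{L:test}
Let $f$ preserve the LSP property. If the images of letters do not all begin with
the same letter, then their concatenation has no repeated letter.
\end{lemma}

\begin{proof}
Let $f(a)$ and $f(b)$ begin with different letters. We first show that $f(ab)$ has
no repeated letter. The LSP words $f(ab)^\omega$ and $f(ba)^\omega$ have the same
factors and different first letters, so no letter is left special in them. Each
letter of $f(ab)^\omega$ thus has a unique predecessor. The predecessor map is
onto, hence bijective, so each letter also has a unique successor. It follows that
$f(ab)$ is a power of a word $r$ with no repeated letter. Since $f(b)$ and $r$
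begin with different letters, we have $r=pq$ with $p,q$ non-empty and
\[
f(a)=(pq)^ip,\qquad f(b)=(qp)^jq,\qquad f(bba)=(qp)^jq\,(qp)^{i+j+1}
\]
for some $i,j\geq0$. If $i\geq1$, the word $(qp)^{j+1}$ occurs in $f(bba)$ both
after $q$ and after $p$. As $p$ and $q$ have no letter in common, it is left
special in $f(bba)^\omega$, and it is not a prefix of this word, which begins with
$(qp)^jqq$. This is impossible, so $i=0$. By symmetry $j=0$, and $f(ab)=r$.

It remains to see that this applies to every pair of distinct letters. Suppose
that $f(b)$ and $f(c)$ begin with the same letter $d$, with $b\neq c$, and choose
$a$ such that $f(a)$ does not begin with $d$. By the first part, $f(a)$ and $f(b)$
end with different letters. So $d$ is left special in $f(abc)^\omega$ without
being a prefix, a contradiction.
\end{proof}

\subsection{The endomorphisms}

Let ${\cal L}=\{L_\alpha\mid\alpha\in A\}$, and let $\Perm$ be the set of
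endomorphisms that permute $A$. Call a morphism \emph{cyclic} if the images of
letters are all powers of one word $u$. Let $\PL$ be the set of cyclic
endomorphisms of $A^*$ for which $u^\omega$ is LSP.

\begin{theorem}[Richomme]\label{T:endo}
An endomorphism of $A^*$ preserves the LSP property if and only if it belongs to
${\cal L}^*\Perm\cup\PL$.
\end{theorem}

\begin{proof}
A cyclic endomorphism maps every infinite word to $u^\omega$, so it preserves the
LSP property exactly when it lies in $\PL$. Permutations preserve the property,
and so do the $L_\alpha$ by Example~\ref{Ex:L} and Lemma~\ref{L:bad}. Now let $f$
be a non-cyclic endomorphism that preserves it. We prove that
$f\in{\cal L}^*\Perm$ by induction on $\|f\|$.

If the images of letters do not all begin with the same letter, then $f\in\Perm$
by Lemma~\ref{L:test}. So assume that they all begin with $\alpha$. Let $v$ contain
each letter of $A$ exactly once. By Lemma~\ref{L:desub}, $f(v^\omega)$ is the image
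of a word by some $g\in\SR$ with root $\alpha$. In $f(v^\omega)$, each $f(d)$
begins with $\alpha$ and is followed by $\alpha$, so it is a product of images of
letters by $g$. Hence $f=g\circ h$ for an endomorphism $h$ of $A^*$ whose images
are words over the domain of $g$. This $h$ is not cyclic, and it preserves the LSP
property by Corollary~\ref{C:back}. Moreover $\|h\|$ is the number of occurrences
of $\alpha$ in $f(v)$, which is less than $\|f\|$ as $f$ is not cyclic. By
induction, $h=\ell\circ\pi$ with $\ell\in{\cal L}^*$ and $\pi\in\Perm$. In
particular every letter occurs in $h(v)$, so $g$ has domain $A$.

If $g\neq L_\alpha$, the tree of $g$ contains a path $\alpha,b,c$. The word
$\bx=\pi^{-1}((\alpha bc)^\omega)$ is LSP. By Example~\ref{Ex:L},
$T(h(\bx))=T((\alpha bc)^\omega)$, and this set contains $(\alpha,b,c)$, which has
an empty witness in $(\alpha bc)^\omega$. But $g_*(\alpha,b,c)$ is bad by
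Example~\ref{Ex:lambda}. So $f(\bx)$ is not LSP by Corollary~\ref{C:back}, a
contradiction. Thus $g=L_\alpha$ and $f\in{\cal L}^*\Perm$.
\end{proof}

\subsection{A rigid word}

Let $a,b,c$ be distinct letters of $A$, let $\lambda$ be as in
Example~\ref{Ex:lambda}, and let $\tau$ be the permutation of $\{a,b,c\}$ that
exchanges $a$ and $c$. The morphism $\sigma=\lambda\circ\tau$ maps $a,b,c$ to
$abc$, $ab$, $a$. Its fixed point
\[
\xi=abcabaabcababc\cdots
\]
is a variant of the word used in \cite[Section~8.4]{R19}.

The word $\xi$ is LSP. Indeed, put $F=N(\lambda)$. Example~\ref{Ex:lambda} gives
$\Phi_\lambda(\tau(F))=F$, and Proposition~\ref{P:transfer} gives
$T_{k+1}(\xi)\subseteq\Phi_\lambda(\tau(T_k(\xi)))$. By induction on $k$ we get
$T(\xi)\subseteq F$, and $F$ has no bad triple.

A \emph{renaming} is a morphism that maps letters injectively to letters.

\begin{lemma}\label{L:rigid}
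If $\xi=f(\bw)$, where $f$ has domain $\alp(\bw)$ and preserves the LSP property,
then $f$ is a renaming.
\end{lemma}

\begin{proof}
We use induction on $\|f\|$. Suppose first that the images of letters all begin
with the same letter, necessarily $a$. Each of them then occurs in
$\xi=\sigma(\xi)$ followed by $a$, so it is a product of words among $abc$, $ab$,
$a$. Hence $f=\sigma\circ h$ for a morphism $h$, and $\|h\|<\|f\|$ because $b$
occurs in $\xi$. We have $h(\bw)=\xi$ by Property~\ref{prop:basic}(3), and $h$
preserves the LSP property by Corollary~\ref{C:back}, both applied to $\lambda$.
By induction $h$ is a renaming, onto $\{a,b,c\}$. Then $f$ maps the LSP word
$h^{-1}((cba)^\omega)$ to $(aababc)^\omega$, in which $ab$ is left special and is
not a prefix. So this case does not occur.

By Lemma~\ref{L:test}, the concatenation of the images of letters therefore has no
repeated letter. Suppose that one of them has a factor $de$ of length two. In
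$\xi$, every $d$ is then followed by $e$ and every $e$ is preceded by $d$. As $\xi$
begins with $a$, we have $e\neq a$, so $de$ is $ab$ or $bc$. Both are impossible,
since $aa$ and $ba$ occur in $\xi$. So $f$ is a renaming.
\end{proof}

\subsection{Proof of Theorem~\ref{T:noS}}

Suppose that the $S$-adic words are exactly the LSP words over $A$. Write
$\bw_1=\xi$ and $\bw_n=f_n(\bw_{n+1})$ with $f_n\in S$. Each $\bw_n$ is $S$-adic,
hence is a word over $A$. Let $g_n$ be the restriction of
$f_1\circ\cdots\circ f_n$ to $\alp(\bw_{n+1})$. An LSP word over this alphabet is
$S$-adic, so its image by $g_n$ is $S$-adic, hence LSP. By Lemma~\ref{L:rigid},
$g_n$ is a bijection from $\alp(\bw_{n+1})$ onto $\{a,b,c\}$.

Now let $\by_1$ be any infinite word over $\{a,b,c\}$, and put
$\by_{n+1}=g_n^{-1}(\by_1)$ for $n\geq1$. Then $\by_n=f_n(\by_{n+1})$ for all $n$,
so $\by_1$ is $S$-adic, and hence LSP. This is false for $\by_1=ab^\omega$.\qed

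\section{Concluding remarks}

The states of $\AR$ are defined in terms of LSP words, but the second half of the
proof of Theorem~\ref{T:main} uses only the relations $F_n=\Phi_{f_n}(F_{n+1})$
and the absence of bad triples in $F_1$. One may therefore, in the spirit of
\cite{R17}, take as states all pairs $(B,F)$ where $B\subseteq A$ and $F$ is a set
of triples of distinct letters of $B$, with transitions given by Condition~1 and
$F'=\Phi_f(F)$. The same proof applies to this automaton, whose definition
mentions neither LSP words nor breaking morphisms, and Lemma~\ref{L:transition}
is then unnecessary. That lemma serves only to recover the exact statement of
\cite{R19}.

\end{document}
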